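\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proof}{\noindent{\it Proof:}\hspace{3mm}}

\begin{document}

\title{Schwarzschild initial data without the KID equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'{\i}a-Parrado and Valiente Kroon found necessary conditions for a
vacuum initial data set to be a slice of the Schwarzschild spacetime. They
conjectured that these conditions force their Killing candidate to solve the
Killing initial data (KID) equations. We show that the conjecture is false in
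general, by means of an infinite-dimensional family of complete
counterexamples. We prove that it is true for complete data having one end
asymptotic to a possibly boosted Schwarzschild slice: such data, or a double
cover of them, embed in the Kruskal spacetime. The proof rests on unique
continuation for a linear system intrinsic to the slice. It also gives a
local characterisation in which the KID equations are replaced by a condition
on a single 2-surface. Finally, we construct an asymptotically flat end of
positive mass which satisfies the algebraic necessary conditions but is not
Schwarzschildean.
\end{abstract}

\maketitle

\section{Introduction}

A black hole spacetime is often known only through initial data, given on a
slice which reflects none of its symmetries. One would therefore like to
recognise the slices of the Schwarzschild-Kruskal spacetime among all vacuum
initial data sets $(\cS,h_{ij},K_{ij})$. Necessary conditions are obtained by
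restricting curvature identities of the spacetime to the slice. The
difficulty lies in the converse, because an identity which holds on $\cS$
need not hold in the development.

Theorem 1 of \cite{Val05} asserts that two algebraic conditions on the Weyl
tensor suffice when there is an asymptotically Euclidean end with non-zero
ADM 4-momentum. The argument presupposes that the conditions propagate, a
point which is recorded as open in \cite{GV07}. In the latter reference,
Garc\'{\i}a-Parrado and Valiente Kroon derived a larger set of necessary
conditions from the spacetime characterisation of Ferrando and S\'aez
\cite{FS98}, together with a candidate for the static Killing vector. They
proved sufficiency under the further hypotheses that the candidate is
timelike and solves the Killing initial data (KID) equations. They
conjectured that the KID equations follow from the necessary conditions.

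Later characterisations keep a propagation hypothesis at every point of the
slice. The results on Kerr and type D data in \cite{GV08b,GP15,GP16} assume
the KID equations. Those of B\"ackdahl and Valiente Kroon \cite{BV10,BV12}
assume the Killing spinor initial data equations of \cite{GV08a}. The closest
recent result is due to Gasper\'{\i}n and Williams \cite{GW25}. They show
that data of Petrov type D have a type D development exactly when the normal
derivative of the type D condition also vanishes throughout the slice.

In this article we determine when such a hypothesis can be dispensed with.
Our main result, theorem \ref{main}, states that the necessary conditions of
\cite{GV07} are by themselves sufficient for complete data with one
asymptotically Schwarzschildean end. Any boost and any positive rate of
approach are allowed, and the slice may cross the horizons. Without
asymptotic assumptions, it is enough to add a condition on one 2-surface. Two
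families of examples complement this result. Theorem \ref{cone} disproves the
conjecture for data which just fail to decay. Theorem \ref{end} shows that
the algebraic conditions do not propagate even on an asymptotically
Schwarzschildean end, so that theorem 1 of \cite{Val05} does not hold as
stated.

Section \ref{sec:nec} recalls the conditions of \cite{GV07} and gives them a
geometric form. The examples are constructed in section \ref{sec:ex}. In
section \ref{sec:frame} we isolate the obstruction to being Schwarzschildean
and show that it satisfies a linear system. Section \ref{sec:prop} proves
unique continuation for this system. Section \ref{sec:suf} treats the
asymptotic region and contains the main result. A calculation needed for
boosted ends is given in appendix \ref{app}.

\section{The necessary conditions}\label{sec:nec}

We follow the conventions of \cite{GV07}, with signature $(-+++)$. All data
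are smooth, satisfy the vacuum constraints and live on a connected manifold.
The Weyl tensor $C_{\mu\nu\lambda\sigma}$ of the development is determined on
$\cS$ by its electric and magnetic parts with respect to the unit normal
$n^\mu$,
\begin{equation}
E_{ij}=r_{ij}+KK_{ij}-K_{ik}K^k{}_j,\qquad
B_{ij}=\epsilon_{(i}{}^{kl}D_{|k}K_{l|j)}.
\end{equation}
Define
\begin{subequations}
\begin{eqnarray}
&&\rho=\left(\tfrac12B_i{}^jB^{il}E_{jl}
 -\tfrac16E_i{}^jE^{il}E_{jl}\right)^{1/3},\\
&&P=-\tfrac12E^{ij}K_{ij}-\rho K-\frac1{6\rho}\epsilon^{jk}{}_i
 \left(E^{il}D_kB_{lj}+B^{il}D_kE_{lj}\right),\\
&&V_\mu=-\frac{Pn_\mu+D_\mu\rho}{3\rho},\qquad \alpha=V_\mu V^\mu+2\rho,\\
&&S_{\mu\nu\lambda\sigma}=\frac1{3\rho}C_{\mu\nu\lambda\sigma}
 +\tfrac13(g_{\mu\lambda}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\lambda}).
\end{eqnarray}
\end{subequations}
The formula for $P$ is obtained in \cite{GV07} from the Bianchi identity.
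When (\ref{N1}) below holds, $Pn_\mu+D_\mu\rho$ is the gradient on $\cS$ of
the spacetime function defined by
$6\rho^2=E_{\mu\nu}E^{\mu\nu}-B_{\mu\nu}B^{\mu\nu}$. With their $3+1$
components reassembled, theorems 2 and 3 of \cite{GV07} read as follows.

\begin{theorem}[Garc\'{\i}a-Parrado \& Valiente Kroon, 2007]\label{GV}
At every point of a Schwarzschild initial data set,
\begin{subequations}\label{N}
\begin{eqnarray}
&&\rho\neq0,\qquad (E+iB-\rho)(E+iB+2\rho)=0,\label{N1}\\
&&C^*_{\lambda\mu\sigma\nu}V^\lambda V^\sigma=0,\qquad
S_{\lambda\mu\sigma\nu}V^\lambda V^\sigma=-\alpha\,\xi_\mu\xi_\nu,\label{N2}\\
&&\alpha>0,\label{N3}
\end{eqnarray}
\end{subequations}
for some real $\xi_\mu$. Conversely, suppose that (\ref{N}) holds, that
$\xi^\mu$ is timelike, and that the lapse and shift of
$\alpha^{1/2}\rho^{-1/3}\xi^\mu$ solve the KID equations. Then the data are
locally Schwarzschildean.
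\end{theorem}

The lapse and shift of $\xi^\mu$ form the \emph{KID candidate}. On a
Schwarzschild slice, $\xi^\mu$ is the static Killing vector up to sign.

Condition (\ref{N1}) says that $E+iB$ is diagonalisable with eigenvalues
$(-2\rho,\rho,\rho)$. It is thus equivalent to
\begin{itemize}
\item[(H1)] On $\cS$ the Weyl tensor is of type D with real eigenvalues.
\end{itemize}
There is then a timelike principal plane $\Pi$ at each point. The curvature
operator equals $2\rho$ on $\Lambda^2\Pi$ and $\Lambda^2\Pi^\perp$, and
$-\rho$ on $\Pi\wedge\Pi^\perp$. If $\Omega$ is the unit bivector of $\Pi$,
then $S=-\Omega\otimes\Omega+\Omega^*\otimes\Omega^*$. The two left hand
sides in (\ref{N2}) are a multiple of $i_V\Omega\odot i_V\Omega^*$ and
$(i_V\Omega^*)^2-(i_V\Omega)^2$. Given (\ref{N3}), condition (\ref{N2}) is
therefore equivalent to
\begin{itemize}
\item[(H2)] $V^\mu\in\Pi$ on $\cS$.
\end{itemize}
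We call the line $\Pi\cap T\cS$ the \emph{radial direction} and its integral
curves \emph{radial curves}.

\section{Two families of non-Schwarzschildean data}\label{sec:ex}

\subsection{Data satisfying all the necessary conditions}

\begin{theorem}\label{cone}
Let $\gamma$ and $k$ be the first and second fundamental forms of a spacelike
sphere in the unit 3-dimensional de Sitter space, with $|\tr k|<2$. For $m>0$
let $r(l)$ solve $r''=m/r^2$, $r(0)=2m$, $r'(0)=0$. Then
\begin{equation}
h=dl^2+r^2\gamma,\qquad K_{ij}=r\,k_{ij}
\end{equation}
are complete vacuum data on $\mathbb R\times\mathbb S^2$ which satisfy
(\ref{N}). Wherever $l\neq0$ and $k$ is not proportional to $\gamma$, the KID
candidate violates the KID equations and the data are not Schwarzschildean.
\end{theorem}

\Proof
The tensor $k$ is a Codazzi tensor and $\gamma$ has Gauss curvature
$1-\det k$. Also $r'^2=1-2m/r$. For indices $A,B$ tangent to the sphere one
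has $D_lK_{AB}=-r'k_{AB}=D_AK_{lB}$. Hence $D_{[i}K_{j]k}=0$, which gives the
momentum constraint and $B_{ij}=0$. The scalar curvature of $h$ is
\[
\frac{2(1-\det k-r'^2)}{r^2}-\frac{4r''}{r}=-\frac{2\det k}{r^2}
=K_{ij}K^{ij}-K^2,
\]
which is the Hamiltonian constraint. Next, $E_{ll}=-2r''/r$ and $E_{lA}=0$,
while $E_{AB}\propto\gamma_{AB}$ by the Cayley-Hamilton theorem. So
$E=\rho(h-3\,dl^2)$ with $\rho=m/r^3$. Thus (H1) and (H2) hold, with $\Pi$
spanned by $n$ and $\partial_l$. Since $P=-\frac32\rho K$, we find
$\alpha=(1-\frac14(\tr k)^2)/r^2>0$.

The lapse of $\xi$ is a non-zero multiple of $r'$ and its shift is along
$\partial_l$. The first KID equation equates the symmetrised derivative of
the shift with the lapse times $K_{ij}$. Its $AB$ components would make $r'k$
proportional to $\gamma$. $\blacksquare$

\medskip
Every $C^2$-small graph over a totally geodesic sphere is admissible, so the
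family depends on a free function on $\mathbb S^2$. Its members are
asymptotically conical, with $K_{ij}=O(1/r)$ in an orthonormal frame.

\subsection{Asymptotically flat data satisfying the algebraic conditions}

We write $f=O_\infty(R^{-\kappa})$ if $\partial^jf=O(R^{-\kappa-j})$ for all
$j$, where $R$ is the radius of a Cartesian chart.

\begin{theorem}\label{end}
For each $m>0$ there are time symmetric vacuum data outside a ball in
$\mathbb R^3$, with $h_{ij}=(1+2m/R)\delta_{ij}+O_\infty(R^{-\sqrt3})$, which
satisfy (H1) and are not Schwarzschildean in any neighbourhood of infinity.
\end{theorem}

\Proof
Let $\gamma_0$ be the round metric, and put $t=\log R$ and
\[
h=e^{2w}(dt^2+\gamma),\qquad w=t+\phi,\qquad
\gamma=\gamma_0(e^{2\psi}\cdot,\cdot),
\]
with $\psi$ symmetric and trace-free. The area form of $\gamma$ does not
depend on $t$. Hence the unit normal $e=e^{-w}\partial_t$ of the spheres has
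divergence $2e(w)$, and its acceleration is minus the tangential gradient of
$w$. It follows that $T=me^{-3w}(h-3e\otimes e)$ is divergence-free. We shall
solve $\mathrm{Ric}=T$, which implies both the constraints and (H1).

Let $\sigma=\frac12\gamma^{-1}\partial_t\gamma$. Let $\nabla$ refer to
$\gamma$, and let $\circ$ denote the trace-free part. The $tt$ component and
the trace-free tangential part of $\mathrm{Ric}=T$ are
\begin{equation}\label{red}
2w_{tt}+\Delta w+|\nabla w|^2+|\sigma|^2=2me^{-w},\qquad
\sigma_t+w_t\sigma+(\nabla^2w-\nabla w\otimes\nabla w)^\circ=0 .
\end{equation}
After conjugating the second equation by $e^\psi$, they take the form
\begin{equation}\label{red2}
2\phi_{tt}+\Delta_0\phi=2me^{-t}+\mathcal N_1,\qquad
\psi_{tt}+\psi_t+(\nabla_0^2\phi)^\circ=\mathcal N_2 .
\end{equation}
Here the $\mathcal N_i$ are rotation-equivariant convergent power series in
$e^{-t}$ and the 2-jet of $(\phi,\psi)$, starting with quadratic terms. If
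they are dropped, a solution is
\[
\phi_1=me^{-t}+e^{-\sqrt3t}P_2,\qquad
\psi_1=-\frac{e^{-\sqrt3t}}{3-\sqrt3}(\nabla_0^2P_2)^\circ,
\]
where $P_2$ is a non-zero spherical harmonic of degree 2.

Consider series $\sum u_{jk}e^{-\nu t}$ with $\nu=j+k\sqrt3>0$ and integers
$j,k\geq0$. We require the tensor field $u_{jk}$ on $\mathbb S^2$ to contain
only multipoles $l\leq2k$. Let $\mathfrak A_p$ be the Banach space of such
series with norm $\sum\nu^pe^{-\nu t_0}\|u_{jk}\|_{H^2}$. Multiplication is
bounded on $\mathfrak A_0$, and $\partial_t,\nabla_0$ are bounded from
$\mathfrak A_{p+1}$ to $\mathfrak A_p$, uniformly in $t_0$. If $j+k\geq2$ and
$l\leq2k$, then
\[
2\nu^2-l(l+1)\geq\nu^2/3,\qquad \nu^2-\nu\geq\nu^2/2 .
\]
On series with $j+k\geq2$, the triangular operator on the left of
(\ref{red2}) therefore has a bounded inverse
$\mathfrak A_0\to\mathfrak A_2$. The $\mathcal N_i$ take values in such
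series, and the norms of $e^{-t},\phi_1,\psi_1$ tend to zero as
$t_0\to\infty$. For large $t_0$ the contraction principle gives a solution
$(\phi,\psi)$ which differs from $(\phi_1,\psi_1)$ by terms with $j+k\geq2$.
For $t>t_0$ it may be differentiated termwise any number of times.

By (\ref{red}), $\mathrm{Ric}-T=f\gamma+dt\otimes\eta+\eta\otimes dt$, where
$f$ and the tangential 1-form $\eta$ are series of the same kind. The
contracted Bianchi identity gives
\[
\eta_t+w_t\eta+f\nabla w=0,\qquad f_t=\nabla\cdot\eta+\eta\cdot\nabla w .
\]
At the lowest exponent $\nu$ present in $(f,\eta)$ we get
$(1-\nu)\eta_{jk}=0$ and $\nu f_{jk}=-\nabla_0\cdot\eta_{jk}$. If $\nu=1$ then
$\eta_{10}$ is rotation invariant, hence zero. In every case both
coefficients vanish, so $f=\eta=0$.

Finally $V=dw$ has the tangential part $e^{-\sqrt3t}dP_2+O(e^{-2t})$. So the
necessary condition (H2) fails. $\blacksquare$

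\section{Decomposition in a principal frame}\label{sec:frame}

From now on we assume (H1) and (H2).

\subsection{Structure equations}

Take local orthonormal frames $e_0,e_1$ of $\Pi$ and $e_2,e_3$ of
$\Pi^\perp$, with $e_0$ future pointing and $e_1$ radial. Let
$\theta^{\boldsymbol a}$ be the coframe and
$\omega^{\boldsymbol a}{}_{\boldsymbol b}$ the spacetime connection forms.
Unless stated otherwise they are pulled back to $\cS$, where they are
determined by the data. The indices $I,J$ take the values $0,1$. Put
\[
z=\theta^1,\quad \mu=x+iy=\theta^2+i\theta^3,\quad
A^I=\omega^I{}_2+i\omega^I{}_3,\quad \beta=\omega^0{}_1,\quad
\Gamma=\omega^3{}_2 .
\]
Then $(z,x,y)$ is a coframe on $\cS$, and
\begin{equation}
\theta^0=\re(\bar v\mu),\qquad s^2\equiv1-|v|^2>0,
\end{equation}
for a complex function $v$. We write $\theta^\pm=\theta^0\pm\theta^1$, and
similarly for other quantities with an index $I$. We also set
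$\cZ=\frac12(\theta^+\wedge\theta^-+\bar\mu\wedge\mu)$ and
$w=-\frac13\log|\rho|$. By (H2), $dw=V_I\theta^I$.

Let $\cD$ be the exterior derivative covariant under boosts of $\Pi$ and
rotations of $\Pi^\perp$. For instance,
$\cD A^\pm=dA^\pm+(i\Gamma\pm\beta)\wedge A^\pm$. Cartan's equations are
\begin{subequations}\label{cartan}
\begin{eqnarray}
&&\cD\theta^I=-\re(A^I\wedge\bar\mu),\qquad \cD\mu=A_I\wedge\theta^I,
\label{c1}\\
&&\cD A^I=-\rho\,\theta^I\wedge\mu,\label{c2}\\
&&d(\beta+i\Gamma)=-\tfrac12A^+\wedge\bar A^--2\rho\cZ .\label{c3}
\end{eqnarray}
\end{subequations}
In a spherically symmetric spacetime $A^I=-(\nabla^I\log r)\mu$. We therefore
define the \emph{defect} $F^I$, and auxiliary real 1-forms $\Phi^I$, by
\begin{equation}\label{defF}
F^I=A^I+V^I\mu,\qquad \Phi^I=\cD V^I+V^Idw-\rho\,\theta^I .
\end{equation}
The defect is tensorial and vanishes on every Schwarzschild slice.
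Substituting (\ref{defF}) in (\ref{c2}) and in $d(V_I\theta^I)=0$ gives
\begin{subequations}\label{lin}
\begin{eqnarray}
&&\cD F^I-V^IF_J\wedge\theta^J=\Phi^I\wedge\mu,\label{S1}\\
&&\Phi_I\wedge\theta^I=V_I\re(F^I\wedge\bar\mu).\label{S2}
\end{eqnarray}
\end{subequations}
For given data this is a linear homogeneous system for $(F^I,\Phi^I)$.
Equation (\ref{S1}) determines $\Phi^I$, because a real 1-form is determined
by its product with $\mu$.

\subsection{Data with vanishing defect}

\begin{lemma}\label{embed}
Suppose that $F^I=0$ on a connected open set $\mathcal U$ and that $\alpha>0$
at one of its points. Then $m=\rho/\alpha^{3/2}$ is constant on $\mathcal U$,
and the data are locally induced by an immersion into the Schwarzschild
spacetime of mass $m$. The immersion is global if $\mathcal U$ is simply
connected.
\end{lemma}

\Proof
We use Cartan's method of graphs. By (\ref{S1}), $\Phi^I=0$, so that
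\begin{subequations}\label{schw}
\begin{eqnarray}
&&\cD\theta^I=0,\quad \cD\mu=dw\wedge\mu,\quad
d\beta=2\rho\,\theta^0\wedge\theta^1,\quad
d\Gamma=-\alpha\,\theta^2\wedge\theta^3,\label{schw1}\\
&&dw=V_I\theta^I,\qquad \cD V^I=\rho\,\theta^I-V^Idw .\label{schw2}
\end{eqnarray}
\end{subequations}
Hence $d\alpha=-2\alpha\,dw$. It follows that $\alpha>0$ and $\rho=m/r^3$,
with $r=\alpha^{-1/2}$ and $m$ constant. The functions $(r,V^I)$ take values
in the smooth surface
\[
\mathcal Q=\{V_IV^I=r^{-2}-2mr^{-3}\}.
\]
(If $m<0$, orient $e_1$ so that $V^1>0$ and keep that sheet of $\mathcal Q$.)

Equations (\ref{schw}) also hold on the 6-dimensional bundle $\mathcal P$ of
oriented principal frames of the maximally extended Schwarzschild spacetime.
There $(\theta^{\boldsymbol a},\beta,\Gamma)$ is a coframe. The map
$(r,V^I):\mathcal P\to\mathcal Q$ is onto, and by (\ref{schw2}) it is a
submersion, also where $V^I=0$. So the set of pairs in
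$\mathcal U\times\mathcal P$ with equal $(r,V^I)$ is a submanifold. Along it,
equating the six forms on the two factors defines a 3-dimensional
distribution. This is tangent to the submanifold by (\ref{schw2}) and
involutive by (\ref{schw1}).

The leaves are local graphs of maps $\mathcal U\to\mathcal P$ which preserve
the coframe and the connection, and hence induce $h_{ij}$ and $K_{ij}$. Two
such maps differ by an isometry, since $\mathbb R\times SO(3)$ is transitive
on the fibres of $\mathcal P\to\mathcal Q$. They therefore glue on simply
connected sets. $\blacksquare$

\subsection{Algebraic form of the defect}

\begin{lemma}\label{form}
There are complex functions $a,c$ and a real function $\lambda$ such that
\begin{equation}\label{F}
F^0=a(\bar\mu-\bar v\theta^0)+(\bar vc-iv\lambda)z,\qquad
F^1=c(\bar\mu-\bar v\theta^0)+\bar va\,z+i\lambda(\mu+v\theta^0).
\end{equation}
\end{lemma}

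\Proof
The exterior derivatives of (\ref{c2}) and (\ref{c3}) give the Bianchi
identities
\begin{subequations}\label{bianchi}
\begin{eqnarray}
&&A^+\wedge\cZ=-dw\wedge\theta^+\wedge\mu,\qquad
\bar A^-\wedge\cZ=dw\wedge\theta^-\wedge\bar\mu,\label{b1}\\
&&A^+\wedge\theta^-\wedge\bar\mu-\bar A^-\wedge\theta^+\wedge\mu
=4\,dw\wedge\cZ.\label{b2}
\end{eqnarray}
\end{subequations}
They hold identically when $A^I$ and $dw$ are replaced by $-V^I\mu$ and
$V_I\theta^I$. Thus $F^+\wedge\cZ=\bar F^-\wedge\cZ=0$.

To use the normal component of $V$ we pass to the development. Near $\cS$ the
self-dual Weyl tensor has a simple eigenvalue $-2\psi$, with $\psi=\rho$ on
$\cS$. Its eigenbivector extends $\Pi$. In an adapted frame, (\ref{c3}) and
the equations for $\cD A^+$ and $\cD\bar A^-$ hold with $\psi$ in place of
$\rho$. The last two acquire additional terms, whose coefficients vanish on
$\cS$. These coefficients are not differentiated in the derivation of
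(\ref{b2}). So at points of $\cS$, (\ref{b2}) holds as an identity of
spacetime forms, with $dw$ replaced by $-d\psi/3\rho$.

The difference $E^2-B^2-6\re\psi^2$ is quadratic in the additional
coefficients, and $\im\psi=0$ on $\cS$. Therefore
$-d\psi/3\rho=V_I\theta^I+i\varkappa N$, where $\varkappa$ is real and
$N=\theta^0-\re(\bar v\mu)$ is conormal to $\cS$. We obtain
\[
F^+\wedge\theta^-\wedge\bar\mu-\bar F^-\wedge\theta^+\wedge\mu
=2i\varkappa\left[(\theta^--v\bar\mu)+(\theta^+-\bar v\mu)\right]\wedge\cZ .
\]
A spacetime 3-form is uniquely the sum of a multiple of
$\theta^-\wedge\bar\mu$ and a multiple of $\theta^+\wedge\mu$. Hence
$F^+\wedge\theta^-\wedge\bar\mu=2i\varkappa(\theta^--v\bar\mu)\wedge\cZ$.
Pulling back to $\cS$,
\begin{equation}\label{real}
F^+\wedge\theta^-\wedge\bar\mu=\bar F^-\wedge\theta^+\wedge\mu
=2\varkappa s^2\,z\wedge x\wedge y .
\end{equation}

At a given point rotate the frame so that $v\geq0$, and let
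$\zeta_\pm=\bar\mu-v\theta^\mp=s^2x-iy\pm vz$. Then
$\cZ=-x\wedge\zeta_+=x\wedge\bar\zeta_-$. So $F^\pm$ is a combination of $x$
and $\zeta_\pm$. Now
$\zeta_+\wedge\theta^-\wedge\bar\mu=\bar\zeta_-\wedge\theta^+\wedge\mu=0$ and
$x\wedge\theta^-\wedge\bar\mu=x\wedge\theta^+\wedge\mu=-i\,z\wedge x\wedge y$.
Thus (\ref{real}) gives $F^\pm=(a\pm f)\zeta_\pm\pm2i\lambda x$ with
$\lambda$ real. This is (\ref{F}) with $c=f+i\lambda$. The expressions
(\ref{F}) are covariant under rotations, so they hold in any frame.
$\blacksquare$

\subsection{Principal part of the linear system}

Let $U=(a,c,\lambda)$. We write $\simeq$ for equality up to terms linear in
$U$, undifferentiated, with smooth coefficients. Let
$(Z,\partial_x,\partial_y)$ be dual to $(z,x,y)$, so that $Z=e_1$. Define
\[
\delta=\partial_x+i\partial_y,\qquad X+iY=\bar v\delta,\qquad
p=1+s^2,\qquad
\delta'=\bar\delta+i\bar vY=\tfrac12(p\bar\delta+\bar v^2\delta),
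\]
where $X$ and $Y$ are real vector fields.

\begin{lemma}\label{system}
The components of the defect satisfy
\begin{subequations}\label{E}
\begin{eqnarray}
&&pZc\simeq(X+iY)a,\qquad Za\simeq iYc,\qquad Z\lambda\simeq0,\label{Ev}\\
&&\delta'c\simeq i\delta\lambda,\qquad \im(\bar v\delta'a)\simeq0.\label{Ec}
\end{eqnarray}
\end{subequations}
\end{lemma}

\Proof
Evaluating (\ref{S1}) on the pairs $(Z,\delta)$, $(Z,\bar\delta)$ and
$(\delta,\bar\delta)$ gives
\begin{align*}
pZa&\simeq\bar v\delta c-iv\delta\lambda, &
pZc&\simeq\bar v\delta a-iv^2Z\lambda,\\
2\Phi^0(Z)&\simeq-\bar v^2Za-\bar v\bar\delta c+iv\bar\delta\lambda, &
2\Phi^1(Z)&\simeq-\bar v^2Zc-\bar v\bar\delta a+i(2+|v|^2)Z\lambda,\\
\Phi^0(\delta)&\simeq-\delta'a, &
\Phi^1(\delta)&\simeq-H-vY\lambda,
\end{align*}
where $H=\delta'c-i\delta\lambda$. Inserting the first row in the second,
\[
\Phi^0(Z)\simeq Y\lambda-\bar vH/p,\qquad
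p\,\Phi^1(Z)\simeq2iZ\lambda-\bar v\delta'a .
\]
Equation (\ref{S2}) says that $\Phi^1(\delta)+v\Phi^0(Z)\simeq0$ and
$\im(\bar v\Phi^0(\delta))\simeq0$. The first of these is $-2H/p\simeq0$, and
so we have (\ref{Ec}). The reality of $\Phi^1(Z)$ then gives
$Z\lambda\simeq0$, and with it the equation for $Zc$. Lastly
$pZa\simeq(\bar v\delta-v\delta')c=ipYc$. $\blacksquare$

\section{Propagation along radial curves}\label{sec:prop}

We shall use two classical results.

\emph{Calder\'on's theorem} (\cite{Cal58}; \cite{Hor}, section 28.1). Let $L$
be a scalar operator of order $k$ with smooth real principal symbol $\ell$.
Let $N$ be the conormal of a non-characteristic hypersurface at a point.
Suppose that $\tau\mapsto\ell(\eta+\tau N)$ has only simple complex roots for
every real $\eta$ not parallel to $N$. If a smooth vector-valued $U$
satisfies $|LU|\leq C\sum_{j<k}|\partial^jU|$ and vanishes on one side of the
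hypersurface, then it vanishes near the point.

\emph{Bony's theorem} \cite{Bon69}. A closed set is invariant under the flow
of a smooth vector field, provided that the field is tangent, at the point of
contact, to every coordinate ball which touches the set from outside.

The system (\ref{E}) degenerates where $v=0$. We treat those points, and
later the asymptotic region, with the following estimate.

\begin{lemma}\label{energy}
Let $U$ solve (\ref{E}) on a product of an interval and a surface $\Sigma$,
with $Z=\partial_t$. Suppose that $\Sigma$ is closed, or that $U(t,\cdot)$ is
supported in a fixed compact subset. Suppose that $s$ is bounded below and
that the frame, the coframe and the coefficients are bounded with their
derivatives. There is an $\varepsilon_0>0$, depending only on these bounds,
with the following property. If $|v||\delta t|\leq\varepsilon_0$ over
$\Sigma$, respectively over a neighbourhood of the compact subset, then
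\begin{equation}\label{est}
\|U(t)\|\leq Ce^{C|t-t'|}\|U(t')\|
\end{equation}
for all $t,t'$, the norm being that of $L^2(\Sigma)$.
\end{lemma}

\Proof
Let $\chi=\bar v/v$, with $\chi=1$ where $v=0$. Write $\chi a=a_1+ia_2$ and
$\chi c=c_1+ic_2$. The fields $X,Y$ are $O(|v|)$, so $X\chi$ and $Y\chi$ are
bounded. Up to errors $O(|U|)$, equations (\ref{E}) therefore give
\[
Xa_2=s^2Ya_1,\qquad X(c_2-\lambda)=s^2Yc_1,\qquad \im(\chi Zc)=Ya_1 .
\]
Also $\frac12Z|a|^2=a_2Yc_1-a_1Yc_2+O(|U|^2)$. Consequently
\begin{equation}\label{div}
\tfrac12Z|a|^2=\operatorname{div}J+\lambda\im(\chi Zc)+O(|U|^2),\qquad
J=s^{-2}a_2(c_2-\lambda)X-a_1c_2Y .
\end{equation}
The coefficients of $J$ are $|v|$ times smooth functions of $v/|v|$ and
$|v|^2$. So $J$ is Lipschitz and (\ref{div}) holds almost everywhere.

The term $\lambda\im(\chi Zc)$ cannot be integrated by parts directly,
because $\chi$ is discontinuous. We first split $c$. Write
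$\delta=\delta_0+(\delta t)\partial_t$ and
$\delta'=\delta_0'+(\delta't)\partial_t$, where $\delta_0,\delta'_0$ are
tangent to $\Sigma$. The operator $\delta_0'$ is elliptic. For small
$\varepsilon_0$, (\ref{Ev}) can be solved for $\partial_tU$. The result is a
tangential first order operator acting on $U$, each of whose leading
coefficients is a combination of $v$ and $\bar v$. The first equation of
(\ref{Ec}) becomes
\[
\delta_0'c\simeq i\delta_0\lambda+\sum_j\sigma_jL_jU .
\]
Here the $L_j$ are tangential of first order, and each $\sigma_j$ is a
product of $v$ or $\bar v$ with $\delta t$ or $\bar\delta t$. Apply a
parametrix of $\delta'_0$ and commute it past the smooth functions
$\sigma_j$. This gives
\[
c=\tilde c+\sum_j\sigma_jG_jU,\qquad \tilde c=G\lambda+G_{-1}U,
\]
with pseudodifferential operators $G,G_j$ of order $0$ and $G_{-1}$ of order
$-1$, smooth in $t$. In the compactly supported case we multiply each term by
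a cut-off, equal to 1 on the compact subset and supported in the given
neighbourhood. Then
\[
\|c-\tilde c\|\leq C_0\varepsilon_0\|U\|,\qquad
\|\partial_t\tilde c\|\leq C\|U\|,
\]
with $C_0$ depending only on the bounds. The second inequality holds because
$\partial_t\lambda\simeq0$ and $G_{-1}$ absorbs the tangential derivative in
$\partial_tU$.

The products $\chi\sigma_j$ are Lipschitz. Using $\partial_t\lambda\simeq0$
once more,
\[
\int_\Sigma\lambda\im(\chi Zc)
=\frac{d}{dt}\int_\Sigma\lambda\im\bigl(\chi(c-\tilde c)\bigr)+O(\|U\|^2).
\]
Integrating (\ref{div}), we see that
\[
\mathcal E=\int_\Sigma\left[\tfrac12|a|^2+|\tilde c|^2+\lambda^2-dt(J)
-\lambda\im\bigl(\chi(c-\tilde c)\bigr)\right]
\]
satisfies $|\mathcal E'|\leq C\|U\|^2$. Since
$dt(J)=O(\varepsilon_0|U|^2)$, the quantity $\mathcal E$ is comparable to
$\|U\|^2$ for small $\varepsilon_0$. Gronwall's inequality gives (\ref{est}).
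$\blacksquare$

\begin{proposition}\label{prop}
If the defect vanishes at the points of a surface $\Sigma$ transverse to the
radial direction, then it vanishes along every radial curve which meets
$\Sigma$.
\end{proposition}

\Proof
We first prove a local statement. Suppose that a solution of (\ref{E})
vanishes on $\{\varphi<0\}$ near a point $o$, where $\varphi(o)=0$ and
$Z\varphi(o)\neq0$. We claim that it vanishes near $o$.

Suppose that $v(o)=0$ and, say, $Z\varphi>0$. Let $t$ be the flow time of $Z$
from the surface $\varphi+|\cdot-o|^2=0$. Near $o$, the part of the support
of $U$ in $\{t\leq t_0\}$ lies within distance $C\sqrt{t_0}$ of $o$, and
$U=0$ for $t\leq0$. For small $t_0$, lemma \ref{energy} applies and proves
the claim.

Suppose that $v(o)\neq0$, and choose the frame so that $v>0$ near $o$. The
operator $\Lambda=Z^2+X^2+(1+s^4)Y^2$ is elliptic. We show that $Z\Lambda U$
is a combination of derivatives of $U$ of order at most two. This concerns
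principal parts only, so we may treat the coefficients as constants and
$\simeq$ as equality. Then $ZU$ is a solution with $\lambda=0$, and it is
enough to show that $\Lambda$ annihilates such solutions. With
$W=v\delta'=X-is^2Y=X+iY-ipY$, they satisfy
\[
pZc=(X+iY)a,\qquad Za=iYc,\qquad Wc=0,\qquad \im Wa=0 .
\]
The real function $Wa$ obeys $(X+iY)Wa=pZWc=0$, so $XWa=YWa=0$. Therefore
$\bar WW=X^2+s^4Y^2$ annihilates $a$ and $c$. On both of them
$pZ^2=iY(X+iY)=iYW-pY^2=-pY^2$. Hence $\Lambda a=\Lambda c=0$. In the
direction $d\varphi$, the symbol of $Z\Lambda$ has one real root and a pair
of non-real conjugate roots. Calder\'on's theorem proves the claim.

The same calculation, or (\ref{Ev}) where $v=0$, shows that the symbol of
(\ref{E}) is injective at covectors which do not annihilate $Z$. If $U=0$ on
$\Sigma$, it thus vanishes there to infinite order. Replacing $U$ by zero on
either side of $\Sigma$ gives a smooth solution. By the claim, $U=0$ near
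$\Sigma$. The claim also verifies the hypothesis of Bony's theorem for the
support of $U$. This support is therefore a union of maximal radial curves,
none of which meets $\Sigma$. $\blacksquare$

\section{Sufficiency of the necessary conditions}\label{sec:suf}

\subsection{Coulombian ends}

Consider a hyperplane in Minkowski spacetime with normal $n$ and polar
coordinates $(R,\vartheta,\varphi)$. Fix $m>0$ and a velocity $0\leq b<1$.
The \emph{Coulomb field} is the Weyl tensor of the form (H1) with
\[
\Pi=\operatorname{span}(n+b\,\partial_3,\ \partial_R),\qquad
\rho=\frac m{r^3},\qquad r^2=\frac{1-b^2\sin^2\vartheta}{1-b^2}R^2 .
\]
We call an end of $\cS$ \emph{Coulombian} if it is diffeomorphic to the
exterior of a ball and, for some $\varepsilon>0$,
\begin{equation}\label{AF}
h_{ij}-\delta_{ij}=O_\infty(R^{-\varepsilon}),\quad
K_{ij}=O_\infty(R^{-1-\varepsilon}),\quad
(E_{ij},B_{ij})-(E_{ij},B_{ij})_{\rm Coulomb}=O_\infty(R^{-3-\varepsilon}).
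\end{equation}
This holds whenever $h_{ij}$ and $K_{ij}$ differ from the data of a boosted
Schwarzschild slice by $O_\infty(R^{-1-\varepsilon})$ and
$O_\infty(R^{-2-\varepsilon})$, the type of condition used in \cite{BV10}.

\begin{proposition}\label{infinity}
On a Coulombian end the defect vanishes for large $R$.
\end{proposition}

\Proof
Let $\tau=\log R$. Divide $\theta^I$ and $\mu$ by $R$, and multiply $V^I$,
$\Phi^I$ and $U$ by $R$. This preserves (\ref{lin}) and (\ref{F}), and hence
(\ref{E}). Let $\cO_\kappa$ be the class of fields on the cylinder
$\mathbb R\times\mathbb S^2$ which are $O(e^{-\kappa\tau})$ with all their
derivatives.

The plane $\Pi$ depends smoothly on the Weyl tensor. By (\ref{AF}), in a
suitable frame the coframe and the connection forms differ by terms in
$\cO_\varepsilon$ from those of the Coulomb field in flat space, which we
call the model. In the model $A^I=-V^I\mu$, with $V$ the rescaled gradient of
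$\log r$. Evaluation on $\delta$ and $\bar\delta$ shows that a non-zero form
(\ref{F}) is never of the type $V^I\mu$ with $V^I$ real. So $A^I$ determines
$V^I$ and $U$ linearly. It follows that $U\in\cO_\varepsilon$, and that $V^I$
differs from its model value by a term in $\cO_\varepsilon$.

Suppose that $U\in\cO_\kappa$ with $\kappa>0$. Then $\Phi^I\in\cO_\kappa$,
and (\ref{lin}) holds with the model coefficients up to errors in
$\cO_{\kappa+\varepsilon}$. We claim that $U\in\cO_{\kappa+\varepsilon'}$,
with $\varepsilon'>0$ independent of $\kappa$.

If $b=0$, the model has $v=\beta=V^0=0$, $V^1=1$ and $z=d\tau$, and $\mu$ is
a coframe of the unit sphere. Equation (\ref{S2}) reads
$\Phi^1\wedge d\tau=2\lambda\,x\wedge y$. So $\lambda$ and the tangential
part of $\Phi^1$ lie in $\cO_{\kappa+\varepsilon}$. By (\ref{S1}), so do
$\partial_\tau a$ and the restriction of $\cD(c\bar\mu)$ to the spheres. The
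operator $c\mapsto\cD(c\bar\mu)$ is elliptic. It is injective because the
sphere carries no holomorphic quadratic differential. Hence
$c\in\cO_{\kappa+\varepsilon}$. Integration from infinity gives
$a\in\cO_{\kappa+\varepsilon}$.

If $b>0$, lemma \ref{model} in the appendix gives
$|U|\leq C|\sin2\vartheta|^{-M}e^{-(\kappa+\varepsilon)\tau}$ for a fixed
$M$. Use this at distance at least $e^{-\varepsilon\tau/(M+1)}$ from the
poles and the equator, and use the bound $|\nabla U|\leq Ce^{-\kappa\tau}$ to
reach the remaining points. We get
$|U|\leq Ce^{-(\kappa+\varepsilon/(M+1))\tau}$ everywhere. The interpolation
inequality $\|U\|_{C^k}^2\leq C\|U\|_{C^0}\|U\|_{C^{2k}}$, on cylinders of
unit length, proves the claim with $\varepsilon'=\varepsilon/(2M+2)$.

By iteration, $U$ decays faster than every exponential in $\tau$. Let $t$ be
the flow time of $Z$ from a sphere $\tau=\tau_0$. In the model
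$Z=\partial_\tau$ and $\delta\tau=0$. The deviations from the model decay
exponentially, so the flow coordinates are uniformly regular and
$\delta t=O(e^{-\varepsilon\tau_0})$. For large $\tau_0$, lemma \ref{energy}
applies on $t\geq0$. Letting $t'\to\infty$ in (\ref{est}) gives $U=0$.
$\blacksquare$

\subsection{Main result}

\begin{theorem}\label{main}
Let $(\cS,h_{ij},K_{ij})$ be a vacuum initial data set satisfying (H1) and
(H2). In particular, it may be any data set satisfying the necessary
conditions (\ref{N}).
\begin{enumerate}
\item[(i)] Let $\Sigma$ be a connected surface transverse to the radial
direction. Suppose that the defect vanishes at the points of $\Sigma$ and
that $\alpha>0$ at one of them. Then the data are locally Schwarzschildean on
the union of the radial curves through $\Sigma$.
\item[(ii)] If $\cS$ has a Coulombian end of mass $m$, the data are locally
Schwarzschildean with mass $m$ on the union of the radial curves coming from
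infinity in that end.
\item[(iii)] If $\cS$ has a Coulombian end and $h_{ij}$ is complete, then
$\cS$ or a double cover of it is diffeomorphic to
$\mathbb R\times\mathbb S^2$ and embeds as a slice of the Kruskal spacetime.
The KID candidate then solves the KID equations.
\end{enumerate}
\end{theorem}

\Proof
Part (i) follows from proposition \ref{prop} and lemma \ref{embed}. For (ii),
take for $\Sigma$ a large coordinate sphere and use proposition
\ref{infinity}. The model values of $V^I$ and $\rho$ show that $\alpha>0$ for
large $R$ and that $\rho/\alpha^{3/2}\to m$.

In case (iii) the radial curves are complete. Following them by arc length
from $\Sigma$ defines a local diffeomorphism
$\Psi:\tilde\cS=\mathbb R\times\mathbb S^2\to\cS$. By lemma \ref{embed}, the
pulled back data are induced by an immersion of $\tilde\cS$ into the Kruskal
spacetime. The kernel of $\mu$ is the radial direction. So the Schwarzschild
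angles are constant on the radial lines, and they define a local
diffeomorphism of $\mathbb S^2$, hence a diffeomorphism. Each line is mapped
to a spacelike curve in the Kruskal plane, along which the spatial Kruskal
coordinate is monotonic. The immersion is therefore an embedding.

It remains to show that $\tilde\cS$ is complete. We adapt Ehresmann's
argument for fibrations. Let $0\leq\chi(r)\leq1$ be a cut-off, equal to 0 for
$r\leq3m$ and to 1 for $r\geq4m$. Since $|V^0|<|V^1|$ for $r>2m$, we can put
\[
\varpi=z-\chi(r)\frac{V^0}{V^1}\theta^0 .
\]
Call a curve horizontal if $\varpi$ vanishes on it. On such a curve
$|z|\leq|\theta^0|$, so its speed is at most $r$ times its angular speed.
Moreover $\varpi\propto dr$ for $r\geq4m$, so $r$ is constant along the curve
in that region. Hence the horizontal lifts of a path of finite length in
$\mathbb S^2$, started at bounded $r$, have bounded length. If they start
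over a compact subset of $\cS$, completeness keeps them over a compact subset
of $\cS$.

Horizontal transport stretches radial segments at the logarithmic rate
$d\varpi(\cdot,e_1)$. This is bounded over compact subsets of $\cS$, because
$\varpi$ is built from smooth fields on $\cS$. Take a radial segment with one
end on a large sphere $r=\mathrm{const}$, which is compact and horizontal.
Under transport along a path of finite length, the segment keeps a bounded
length, and so stays in a compact subset of $\tilde\cS$. In particular
horizontal lifts never escape.

Now let $\mathcal C$ be a curve of finite length in $\tilde\cS$. It lies over
a compact subset of $\cS$, and its angular projection has finite length.
Transport each point of $\mathcal C$ back along this projection to the
initial radial line. By the bound on stretching, the resulting point moves
with speed at most $C|\varpi(\dot{\mathcal C})|$, so it stays in a bounded
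segment. By the previous paragraph, $\mathcal C$ stays in a compact subset of
$\tilde\cS$. Thus $\tilde\cS$ is complete, and the local isometry $\Psi$ is a
covering.

A radial curve which crosses $\Sigma$ outwards never returns. So each radial
curve meets $\Sigma$ at most twice, and $\Psi$ has at most two sheets. The
last assertion holds because, with a locally consistent choice of sign,
$\xi^\mu$ is the static Killing vector. $\blacksquare$

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\item The hypotheses of (i) are also necessary. Unlike theorem \ref{GV}, they
do not restrict the causal character of $\xi^\mu$. The defect contains three
derivatives of $h_{ij}$, whereas the KID equations for the candidate contain
five.
\item The double cover in (iii) is needed for the $\mathbb{RP}^3$ geon, the
quotient of the time symmetric slice by its free reflection-antipodal
involution.
\item Parts (ii) and (iii) fail if $\varepsilon=0$ is allowed in (\ref{AF}),
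by theorem \ref{cone}. Part (ii) fails without (H2), because the ends of
theorem \ref{end} are Coulombian.
\end{enumerate}

\section{Conclusions}

The necessary conditions of \cite{GV07} do not imply the KID equations. They
do imply a linear system for the obstruction, and this system carries its
vanishing along radial curves, from a 2-surface or from infinity. For
complete data with a Coulombian end, no propagation hypothesis is therefore
needed to recognise the Schwarzschild spacetime.

Two questions remain. Hyperboloidal ends, and asymptotically flat ends whose
curvature has no Coulombian leading term, are covered only by part (i) of
theorem \ref{main}. Also, the data of theorem \ref{end} are defined only near
infinity, and we do not know whether (H2) can be dropped from part (iii).

\appendix
\section{The linear system on a boosted hyperplane}\label{app}

Let $0<b<1$. After the rescaling of proposition \ref{infinity}, the model has
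\[
z=d\tau,\quad x=\frac{d\vartheta}s,\quad y=\sin\vartheta\,d\varphi,\quad
v=b\sin\vartheta,\quad V^1=1,\quad V^0=q\equiv\frac{b\cos\vartheta}s,\quad
\beta=vx,\quad\Gamma=\frac qv\,y .
\]
The fields $Z=\partial_\tau$, $X=sv\,\partial_\vartheta$ and
$Y=b\,\partial_\varphi$ commute. With $u=v^2$ and
$\nu=q^2-1=-(1-b^2)/s^2$, one has $Xu=2us^2q$, $Xq=u\nu$ and $s^2q^2=b^2-u$.

\begin{lemma}\label{model}
There is an integer $M$ with the following property. If a defect of the form
(\ref{F}) satisfies (\ref{lin}) with the model coefficients, up to errors in
$\cO_\kappa$, then $|U|\leq C|\sin2\vartheta|^{-M}e^{-\kappa\tau}$.
\end{lemma}

\Proof
We shall deduce $U=0$ from the exact equations without any integration. We
use only finitely many differentiations, and multiplications by functions of
$\vartheta$ with at most poles at the zeros of $\sin2\vartheta$. Carrying the
errors through the same steps gives the estimate.

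Put $f=c-i\lambda$, so that $F^0=vfz+s^2ax-iay$ and
$F^1=vaz+(s^2f+2i\lambda)x-ify$. Subscripts 1 and 2 denote real and imaginary
parts, and $W=X-is^2Y$. The components of (\ref{S1}) are
\begin{align*}
\Phi^0(Z)&=s^2Za-Xf+u(qf-a)+2iq\lambda=-Za+iYf-2qf,\\
\Phi^1(Z)&=s^2(Zf+f-qa)-Xa+2i(Z+1)\lambda=-Zf-f+iYa-qa,\\
v\Phi^0(\delta)&=-Wa-uf+q(u-2s^2)a,\\
v\Phi^1(\delta)&=-Wf-2Y\lambda-2s^2qf-2iq\lambda ,
\end{align*}
and those of (\ref{S2}) are
\[
\Phi^1(\delta)+v\Phi^0(Z)=v(qf-a),\qquad
v\im\Phi^0(\delta)=2\lambda+u(qa_2-f_2).
\]
Add $s^2$ times the second expression for $\Phi^0(Z)$ to the first, and use
the two equations containing $\Phi^1(\delta)$. This gives
$\Phi^0(Z)=Y\lambda+u(qf-a)+2iq\lambda$. Since $\Phi^I(Z)$ is real, we obtain
\begin{subequations}
\begin{eqnarray}
&&2q\lambda=u(a_2-qf_2),\label{m1}\\
&&Xf=s^2Za-Y\lambda,\label{m2}\\
&&Za_1=ua_1-(2+u)qf_1-Y(f_2+\lambda),\label{m3}\\
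&&Yf_1=Za_2+2qf_2,\qquad Ya_1=(Z+1)f_2+qa_2,\label{m4}\\
&&Xa_1=(2-u)(Z+1)f_1+uqa_1+Ya_2,\label{m5}\\
&&Xa_2=s^2\bigl((Z+1)f_2-qa_2\bigr)-2\lambda.\label{m6}
\end{eqnarray}
\end{subequations}
The last equation comes from $\im\Phi^0(\delta)$. Comparing it with the
imaginary part of the first expression for $\Phi^1(Z)$ gives
\begin{equation}\label{m7}
(Z+2)\lambda=0 .
\end{equation}

\emph{The case $\lambda=0$.} Here $a_2=qf_2$ and $Xf_2=s^2qZf_2$. Equation
(\ref{m6}) becomes $\nu(s^2Z+1)f_2=0$. Applying $X$ to $(s^2Z+1)f_2=0$ gives
$(Xs^2)Zf_2=0$. Hence $f_2=a_2=0$.

Now put $a_1=qg$ and $L=X/(s^2q)$, so that $Lu=2u$. Equations (\ref{m3}),
(\ref{m2}) and (\ref{m5}) become
\[
(2+u)f_1=(u-Z)g,\qquad Lf_1=Zg,\qquad (b^2-u)Lg=ug+(2-u)(Z+1)f_1 .
\]
Apply $L$ to the first equation and eliminate $Lf_1$, $Lg$ and $f_1$. The
result is $\mathcal R g=0$, where
\begin{align*}
\mathcal R&=(u-Z)\bigl[u(2+u)+(2-u)(Z+1)(u-Z)\bigr]
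 -(b^2-u)\bigl[(2+u)^2Z-2u(Z+2)\bigr]\\
&=Z(2Z+5-b^2)\,u^2-\bigl(Z^3+5Z^2+2(1+b^2)Z-4b^2\bigr)u+2Z(Z^2+Z-2b^2).
\end{align*}
Observe that $Lg$ is obtained from $g$ by a polynomial in $Z$ with
coefficients depending on $u$, and this commutes with $\mathcal R$. Applying
$L$ repeatedly therefore shows that all $u$-derivatives of $\mathcal R$
annihilate $g$. So do its three coefficients. These polynomials in $Z$ have
no common root. Indeed, at $Z=0$ the second equals $4b^2$, and at
$Z=(b^2-5)/2$ the third equals $\frac12Z(b^2-1)(b^2-15)$. By B\'ezout's
identity $g=0$, and hence $U=0$.

\emph{The general case.} By (\ref{m7}), $(Z+2)U$ is a solution with vanishing
$\lambda$ component, so it is zero. We may thus set $Z=-2$. Put
$\ell=2\lambda/u$. Equations (\ref{m1}) and (\ref{m4}) give
\[
a_2=q(f_2+\ell),\qquad Yf_1=-2q\ell,\qquad Ya_1=\nu f_2+q^2\ell,
\]
while (\ref{m2}) and (\ref{m6}) give
\begin{equation}\label{Xl}
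Xf_2=-2s^2q(f_2+\ell),\qquad qX\ell=(1-2u)(\nu f_2+q^2\ell).
\end{equation}
Applying $Y$ to the real part of (\ref{m2}) and to (\ref{m3}), we find
\[
Y^2\ell=-4(\nu f_2+\ell),\qquad
Y^2f_2=(2+3u)\nu f_2+\bigl(3(2+u)q^2+2u\bigr)\ell .
\]
By the Cayley-Hamilton theorem, $f_2$ and $\ell$ are annihilated by
\[
\mathcal R'=s^4\left[Y^4-\bigl((2+3u)\nu-4\bigr)Y^2
+4(2+u)\nu(3\nu+2)\right],
\]
which is a polynomial in $Y$ and $u$. By (\ref{Xl}) and the argument used for
$\mathcal R$, each coefficient of $\mathcal R'$ in powers of $u$ annihilates
$f_2$ and $\ell$. The sum of these coefficients is the value of $\mathcal R'$
at $u=1$, namely $36(1-b^2)^2\neq0$. So $\ell=0$, and we are back in the
first case. $\blacksquare$

\end{document}
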